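\documentclass[pra,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Asymptotically exact phase diagram of strongly interacting Bose-Einstein condensates with spin--orbital-angular-momentum coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Bose-Einstein condensate dressed by Laguerre-Gaussian beams of angular momenta $\pm l$ has a family of ground states with winding numbers $(m-l,m+l)$. For a disk-shaped cloud, the boundaries between these phases have so far been located by simulation or by experiment. We derive them from the two-dimensional Gross-Pitaevskii functional for every integer $l$, in the limit of strong interaction and strong Raman coupling $\Omega$, without an ansatz. The transition from $m-1$ to $m$ occurs at the detuning $\delta_m=C_m\Omega^{2m/(l+2m)}$, where $C_m$ is given in closed form in terms of one universal core constant. We prove that every phase with $|m|<l$ breaks rotational symmetry, even for miscible interactions. Away from resonance the ground state contains $l-|m|$ filled vortices at the corners of a regular polygon, and we obtain its energy and wave function explicitly.
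\end{abstract}

\maketitle

\section{Introduction}

Raman transitions driven by co-propagating Laguerre-Gaussian (LG) beams tie the spin of an atom to its orbital angular momentum (OAM)~\cite{Sun,Hu,Pu}. This spin--orbital-angular-momentum (SOAM) coupling has been realized in Bose-Einstein condensates (BECs)~\cite{ChenHR,ChenPK,Zhang} and is reviewed in Ref.~\cite{Peng}. Qu, Sun, and Zhang~\cite{Qu} observed that a disk-shaped SOAM-coupled BEC is naturally strongly interacting. They computed its phase diagram in the plane of Raman coupling and detuning for $l=2$, labeled the phases by winding numbers, and found spatially separated spin components in a wide region where both components rotate.

The corresponding diagram for $l=1$ was later measured and compared with Gross-Pitaevskii (GP) simulations~\cite{Zhang}. Further numerical and variational work resolved angular stripe phases~\cite{ChenXL,ChenKJ,Chiu}, vortex molecules for $l=1$~\cite{Duan}, and vortex necklaces for higher spin or large OAM~\cite{Banger,Necklace}. The synthetic magnetic field of the dressed states and the nucleation of vortices in it have also been studied~\cite{ChenPK,Nucleation,LiuDeng}. Analytical boundaries are available for a thin ring~\cite{Sun,Bidasyuk} and, within a variational ansatz, for the stripe phase~\cite{Chiu}. To our knowledge, neither the boundaries between the winding phases of an interacting disk nor its vortex pattern for general $l$ has been derived.

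Here we solve both problems in the limit of strong interaction and strong coupling. The results concern global minimizers, so the metastable states that complicate simulations play no role. We use tools from Ginzburg-Landau theory: the density splitting of Lassoued and Mironescu~\cite{LM}, the vortex balls of Jerrard and Sandier~\cite{Jerrard,Sandier,SS}, and the renormalized energy of Bethuel, Brezis, and H\'elein~\cite{BBH}. The closest rigorous results that we know treat rotating scalar condensates~\cite{IM}, filled vortices in easy-plane magnets~\cite{HL}, and the adiabatic approximation for a different beam geometry~\cite{AN}. Sections~\ref{model} and~\ref{single} set up the model and its dressed states. The results are stated in Sec.~\ref{results} and proved in Sec.~\ref{proof} and the appendixes. Section~\ref{trap} discusses the dependence on the trap and on $l$, and Sec.~\ref{conclusion} concludes.

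\section{Model Hamiltonian}\label{model}

We use the dimensionless model of Ref.~\cite{Qu}, in which the LG intensity $f(r)=r^{2l}e^{-lr^2}$ peaks at $r=1$ and $l\ge1$ is an integer. A ground state $\Psi=(\psi_\uparrow,\psi_\downarrow)^T$ minimizes
\begin{align}
E&=\int\Big[|\nabla\Psi|^2+\frac K2r^2n+\Psi^\dagger V_{\rm LG}\Psi+\frac12\big(gn^2+2g_1nn_z+g_2n_z^2\big)\Big]d^2r,\\
V_{\rm LG}&=-\Omega f(r)\begin{pmatrix}\kappa&e^{-2il\phi}\\ e^{2il\phi}&\kappa\end{pmatrix}-\frac\delta2\sigma_z,
\end{align}
subject to $\int n=1$. Here $n=|\Psi|^2$, $n_z=\Psi^\dagger\sigma_z\Psi$, $\Omega>0$, and
\[
4g=g_{\uparrow\uparrow}+g_{\downarrow\downarrow}+2g_{\uparrow\downarrow},\qquad
4g_1=g_{\uparrow\uparrow}-g_{\downarrow\downarrow},\qquad
4g_2=g_{\uparrow\uparrow}+g_{\downarrow\downarrow}-2g_{\uparrow\downarrow}.
\]
The constant $\kappa$ fixes the Stark shift. It equals $1$ for the red-detuned beams of Ref.~\cite{Qu}, $0$ at the tune-out wavelength of Ref.~\cite{Zhang}, and $-1$ for blue detuning (after $\psi_\downarrow\to-\psi_\downarrow$). The energy is invariant under rotations generated by $J_z=-i\partial_\phi+l\sigma_z$. The map $\Psi\to\sigma_x\Psi^*$ reverses $\delta$, $g_1$, and $J_z$, so we take $\delta\ge0$.

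We study the limit
\begin{equation}\label{limit}
g,\Omega\to\infty,\qquad K=gK_0,\qquad \Omega/g\to\lambda\in[0,\infty),\qquad \delta\le\Omega^\beta,
\end{equation}
with $K_0>0$ and $\beta\in(2/3,1)$ fixed. The coefficients $g_1$ and $g_2$ stay bounded and may have either sign. (For $^{87}$Rb both are about $10^{-3}g$.) The Thomas-Fermi density is
\begin{equation}
\rho(r)=\big[\mu-\tfrac12K_0r^2+(1+\kappa)\lambda f(r)\big]_+,\qquad \int\rho=1.
\end{equation}
We assume that the cloud is a disk, that is, $\rho>0$ exactly for $r<R$. This holds for all sufficiently small $\lambda$, and for every $\lambda$ if $\kappa=-1$. The profile will enter the phase boundaries only through an effective radius $R_e$,
\begin{equation}
\ln R_e=\ln R+\int_0^R\Big[\frac{\rho(r)}{\rho(0)}-1\Big]\frac{dr}r.
\end{equation}

\section{Single-particle dressed states}\label{single}

The eigenvalues of $V_{\rm LG}$ are $-\kappa\Omega f\mp G/2$, with the gap $G=(\delta^2+4\Omega^2f^2)^{1/2}$. The eigenvectors are
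\begin{equation}
\chi_-=\begin{pmatrix}\cos\frac\theta2\\ e^{2il\phi}\sin\frac\theta2\end{pmatrix},\qquad
\chi_+=\begin{pmatrix}-e^{-2il\phi}\sin\frac\theta2\\ \cos\frac\theta2\end{pmatrix},\qquad \cos\theta=\frac\delta G.
\end{equation}
For any spinor $Z=u\chi_-+v\chi_+$ one has the identity
\begin{equation}\label{grad}
|\nabla Z|^2=|\nabla_Au-\mathbf Q^*v|^2+|(\nabla-i\mathbf A)v+\mathbf Qu|^2,
\end{equation}
where
\[
\nabla_A=\nabla+i\mathbf A,\qquad \mathbf A=l(1-\cos\theta)\nabla\phi,\qquad
\mathbf Q=e^{2il\phi}\big(\tfrac12\nabla\theta+il\sin\theta\,\nabla\phi\big).
\]
Thus the lower dressed state sees $l$ flux quanta near the beam axis~\cite{LiuDeng}. We define
\begin{equation}
b=(\delta/2\Omega)^{1/2l},\qquad \varepsilon=\delta^{-1/2}/b.
\end{equation}
The length $b$ is the radius of this flux tube, and $\varepsilon$ compares the spin healing length $\delta^{-1/2}$ with it. In the complex coordinate $z=xe^{i\phi}$ with $x=r/b$, we have $\tan\theta=x^{2l}e^{-lb^2x^2}$. As $b\to0$,
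\begin{equation}
G/\delta\to\Gamma(x)=\sqrt{1+x^{4l}},\qquad \mathbf A\to\nabla^\perp S,\qquad S=\tfrac12\ln(1+\Gamma).
\end{equation}

We call a sequence of parameters \emph{detuned} if $\delta\ge\Omega^\alpha$ for some $\alpha>1/(l+1)$. Then both $b$ and $\varepsilon$ vanish as powers of $\Omega$. We call it \emph{near resonant} if $\delta\le\Omega^{1/(l+1)+o(1)}$.

\section{Interacting case}\label{results}

\subsection{Phase diagram}

Following Ref.~\cite{Qu}, we label phases by winding numbers. A sequence of states is \emph{in phase $m$} if $\psi_\uparrow$ and $\psi_\downarrow$ have no zeros and wind $m-l$ and $m+l$ times on the circle of radius $r$, for all $r\in(0,R)$ outside a set of vanishing measure.

Two kinds of constants appear in the result. The first describes a single vortex core. Let $I(\Lambda)$ be the minimum of $\int(|\nabla u|^2+|\nabla v|^2+|v|^2)$ over a disk of radius $\Lambda$, with $|u|^2+|v|^2=1$ inside and $(u,v)=(e^{-i\phi},0)$ on the boundary. Then
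\begin{equation}\label{gamma}
\gamma=\lim_{\Lambda\to\infty}\big[I(\Lambda)/2\pi-\ln\Lambda\big]
\end{equation}
exists (Appendix~\ref{appcore}) and is a pure number. The trial profile $v=e^{-x^2/2}$ gives $\gamma\le\pi^2/12+(1+\gamma_E)/2\approx1.61$, where $\gamma_E$ is Euler's constant.

The second kind describes a cluster of $k\le l$ vortices. Put $U=\ln(1+\Gamma)+\frac12\ln\Gamma$ and
\begin{equation}\label{Wk}
c_k=\sqrt{4-\frac{k-1}l}-1,\qquad x_k=(c_k^{-2}-1)^{1/4l},\qquad
W_k=k\big[U(x_k)-(k-1)\ln x_k-\ln k\big],
\end{equation}
with $W_0=0$ and $W_1=\ln2$. The critical detunings are
\begin{equation}\label{main}
\boxed{\ \delta_m=\Big[R_e^{\,2m-1}\,e^{W_{l-m}-W_{l-m+1}-\gamma}\Big]^{\frac{2l}{l+2m}}\,(2\Omega)^{\frac{2m}{l+2m}},\qquad m=1,\dots,l.\ }
\end{equation}
They satisfy $\Omega^{1/(l+1)}\ll\delta_1\ll\dots\ll\delta_l\propto\Omega^{2/3}$. We also set $\delta_0=0$ and $\delta_{l+1}=\infty$.

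\begin{theorem}
Fix $\tau>0$ and $m\in\{0,\dots,l\}$, and let $k=l-m$. Consider any sequence of ground states in the limit~(\ref{limit}) with $(1+\tau)\delta_m\le\delta\le(1-\tau)\delta_{m+1}$.

(i) The ground states are in phase $m$.

(ii) If $m<l$, then for large $\Omega$ they are not eigenstates of $J_z$.

(iii) If the sequence is detuned, as it always is for $m\ge1$, the energy is $E=E_0+\eta(0)^2F_k+o(1)$ with
\begin{equation}\label{Fk}
\frac{F_k}{2\pi}=(l^2+m^2)\ln\frac{R_e}b+k\Big(\ln\frac1\varepsilon+\gamma\Big)+W_k+l\Big(\frac14-\ln2\Big).
\end{equation}
Here $E_0$ and $\eta>0$ are the ground-state energy and wave function of a scalar BEC with coupling $g$ in the potential $Kr^2/2-\kappa\Omega f-G/2$. Up to a global phase and a rotation,
\begin{equation}\label{wave}
\Psi(bz)\to\sqrt{\rho(0)}\;\frac{(z^k-x_k^k)^*}{|z^k-x_k^k|}\;\chi_-(z)\quad\text{in }L^2_{\rm loc},
\end{equation}
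where $\tan\theta=x^{2l}$ and the fraction is replaced by $1$ for $k=0$. At each of the $k$ vortices, a fraction $[\pi+o(1)]\rho(0)c_k/\delta$ of all atoms occupies the upper dressed state.
\end{theorem}

Negative detuning gives the mirror phases $-m$, so there are $2l+1$ phases in all. Equation~(\ref{Fk}) shows where the exponents come from. One more vortex screens one more flux quantum and saves the flow energy $2\pi(2m-1)\ln(1/b)$, at the cost $2\pi\ln(b\sqrt\delta)$. The two balance when $\delta b^{4m}\sim1$.

\subsection{Individual phases}

For $\delta>\delta_l$ the condensate follows $\chi_-$ without a vortex, and its winding numbers are $(0,2l)$. Below $\delta_l$ one vortex appears at the center of the flux tube. Each further transition adds a vortex, and the $k$ vortices form a regular polygon of radius $x_k(\delta/2\Omega)^{1/2l}$.

The cores are filled by the upper dressed state and leave no hole in the total density [see Eq.~(\ref{apriori})]. A rotationally symmetric state with $|m|<l$ cannot avoid such a hole, because both of its components vanish on the axis. Part (ii) turns this mechanism, suggested in Ref.~\cite{Qu}, into a proof that is independent of the sign of $g_2$. For $k=1$ the profile~(\ref{wave}) is still symmetric, and the asymmetry is not visible on the scale $b$.

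\section{Derivation}\label{proof}

We write $L=\ln\Omega$, and $B_\sigma(a)$ for the disk of radius $\sigma$ about $a$, with $B_T=B_T(0)$. Constants $c,C>0$ do not depend on the position in the sequence~(\ref{limit}). It suffices to prove each claim along a further subsequence of an arbitrary subsequence. We may therefore assume that the sequence is either detuned (Secs.~\ref{secA}--\ref{secE}) or near resonant (Sec.~\ref{secF}).

\subsection{Separation of the density profile}\label{secA}

Let $w=\eta^2/\eta(0)^2$. Appendix~\ref{appTF} shows that $\eta^2\to\rho$ locally uniformly, in $L^2$, and in $L^1$ with weight $1+r^2$. It also shows that $|w-1|\le C(r+g^{-1/4})$ on bounded sets of $r$. Hence
\begin{equation}\label{wint}
\int_T^\infty w\,\frac{dx}x=\ln\frac{R_e}{bT}+o(1)\qquad\text{for fixed }T.
\end{equation}
Write $\Psi=\eta Z$ with $Z=u\chi_-+v\chi_+$. The equation for $\eta$ and the normalization give the exact splitting~\cite{LM} $E=E_0+\eta(0)^2F+E_s$. Here $E_s$ contains the $g_1$ and $g_2$ terms, and
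\begin{equation}\label{F}
F=\int\Big[w|\nabla Z|^2+\frac{w}{\varepsilon^2}\frac G\delta|v|^2+\frac{hw^2}{\varepsilon^2}(1-|Z|^2)^2\Big]d^2z,\qquad
h=\frac{g\eta(0)^2}{2\delta}\ge c\,\Omega^{1-\beta}.
\end{equation}
We denote by $F(\mathcal O)$ the same integral over a set $\mathcal O$.

The trial states below have $F\le CL$. Since $|E_s|\le C\int n^2\le C+CF/g$, a ground state also has $F\le CL$. For all such states,
\begin{equation}\label{apriori}
\int(n-\eta^2)^2d^2r\le CL/g.
\end{equation}
In particular, the fraction of atoms missing from any disk of radius $O(\delta^{-1/2})$ is $o(1/\delta)$. Furthermore $v$ and $\cos\theta$ tend to zero in measure on $r<R$, and hence so does $n_z$. Since $|n_z|\le n$ and $n\to\rho$ in $L^2$, we get $E_s\to0$. A ground state therefore minimizes $F$ up to $o(1)$.

\subsection{Optimal vortex configuration}

The interaction energy of vortices at $a_1,\dots,a_k$ will turn out to be
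\begin{equation}
W(a)=\sum_jU(|a_j|)-\sum_{i\ne j}\ln|a_i-a_j|.
\end{equation}

\begin{lemma}\label{polygon}
For $1\le k\le l$, the minimum of $W$ is $W_k$. It is attained only by the regular $k$-gons of radius $x_k$ centered at the origin.
\end{lemma}

\begin{proof}
For $k=1$ this holds because $U$ is increasing. Let $k\ge2$ and $P(x)=\sum_{p=0}^{k-1}(x/x_k)^{2p}$. As in the classical bound on discriminants, we apply Hadamard's inequality to the Vandermonde matrix $(a_j/x_k)^p$. This gives
\[
W(a)\ge\sum_j\big[U-\ln P\big](|a_j|)-k(k-1)\ln x_k,
\]
with equality exactly when the rows are orthogonal.

Put $y=1/\Gamma\in(0,1)$, $N=xU'=l(1-y)(3+y)$, and $M=xP'/P$. The definition of $c_k$ gives $N(x_k)=k-1=M(x_k)$. Now $M/2$ is the mean of $p$ with weights $(x/x_k)^{2p}$, and $xM'/4$ is its variance. Since $p^2\le lp$, we have $xM'\le M(2l-M)$. On the other hand, $xy'=-2ly(1-y^2)$ yields
\[
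xN'-N(2l-N)=l^2(1-y)(3y^3+3y^2-y+3)>0.
\]
So $N-M$ has positive slope at each of its zeros, and $x_k$ is its only zero for $x>0$. Thus $U-\ln P$ has its unique minimum at $x_k$, where $P=k$, and $W\ge W_k$. When all $|a_j|=x_k$, the rows are orthogonal exactly when the ratios $a_i/a_j$ with $i\neq j$ are nontrivial $k$th roots of unity.
\end{proof}

\subsection{Upper bound}

Let $u_a=\prod_j(z-a_j)^*/|z-a_j|$ and $\Phi=S-\sum_j\ln|z-a_j|$. For the limiting fields ($b=0$) we have $\nabla_Au_a=iu_a\nabla^\perp\Phi$. Up to terms that vanish as $T\to\infty$ and $\sigma_j\to0$,
\begin{align}\label{flow}
\frac1{2\pi}\int_{B_T\setminus\cup_jB_{\sigma_j}(a_j)}\big(|\nabla\Phi|^2+|\mathbf Q|^2\big)
={}&(l^2+m^2)\ln T+\sum_j\big[2S(|a_j|)-\ln\sigma_j\big]\nonumber\\
&-\sum_{i\ne j}\ln|a_i-a_j|+l\Big(\frac14-\ln2\Big).
\end{align}
This is the sum of three contributions.
\begin{enumerate}
\item We have $|\nabla S|^2+|\mathbf Q|^2=\theta'^2/4+2l^2(1-\cos\theta)/x^2$, and $x\theta'=l\sin2\theta$. These terms contribute $l/4+2l^2\ln T-l\ln2$.
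\item Green's formula gives $-2\sum_j[l\ln T-S(|a_j|)]$ for the cross term.
\item The point vortices alone give $k^2\ln T-\sum_j\ln\sigma_j-\sum_{i\ne j}\ln|a_i-a_j|$.
\end{enumerate}

Take a minimizer $(u_\Lambda,v_\Lambda)$ for $I(\Lambda)$ and extend it by $(e^{-i\phi},0)$. Let the $a_j$ be the polygon of Lemma~\ref{polygon}, and set
\[
u=\prod_ju_\Lambda(\zeta_j),\qquad v=\sum_jv_\Lambda(\zeta_j),\qquad \zeta_j=(z-a_j)\sqrt{\Gamma(|a_j|)}/\varepsilon.
\]
Then $|Z|=1$, so $\Psi$ is normalized. Each core has radius $\sigma_j=\Lambda\varepsilon/\sqrt{\Gamma(|a_j|)}$ and contributes $I(\Lambda)+o(1)$. The rest of $B_T$ is given by Eq.~(\ref{flow}). For $T<x<2R/b$ the integrand of $F$ is $w[(l^2+m^2)/x^2+O(x^{-3})]$. The region $r>2R$ contributes $o(1)$, because $|r\partial_r\theta|\le l(1+r^2)$. Using Eq.~(\ref{wint}) and letting $T,\Lambda\to\infty$ last, we find that ground states obey
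\begin{equation}\label{upper}
F\le\min_{0\le k\le l}F_k+o(1).
\end{equation}

\subsection{Number of vortices}

From now on $Z$ comes from a ground state. Fix $R_1<R$. On $x<R_1/b$ we have $w\ge c$, $|\mathbf Q|\le C/(1+x)$, and $\cos\theta\le Cx^{-2l}$. From $|v|^4\le|v|^2|Z|^2$ one gets $|v|^4\le2|v|^2+(1-|Z|^2)^2$, and therefore
\begin{equation}\label{pot}
(1-|u|^2)^2\le4(1-|Z|^2)^2+4|v|^2.
\end{equation}
Hence $\|v\|_2+\|1-|u|^2\|_2\le C\varepsilon\sqrt L$ and $\|\nabla_Au\|_2\le C\sqrt L$ on this disk. Define the scalar Ginzburg-Landau density
\[
\mathcal E=|\nabla_Au|^2+(1-|u|^2)^2/4\varepsilon^2.
\]
The first square in Eq.~(\ref{grad}) gives $F(\mathcal O)\ge\int_{\mathcal O}w\mathcal E-C\varepsilon L$ for every subset $\mathcal O$ of the disk.

If $\mathcal O$ is a centered disk or annulus, we also keep the angular part of the second square. It is at least $|Q_\phi u|^2$ plus a cross term. On each circle we integrate the cross term by parts, using
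\[
(x^{-1}\partial_\phi-iA_\phi)(Q_\phi u)=Q_\phi\big[(\nabla_Au)_\phi+2ilu\cos\theta/x\big].
\]
Since $|Q_\phi|/x\le C/(1+x)^2$, its integral is $O(\varepsilon L)$. Therefore
\begin{equation}\label{red}
F(\mathcal O)\ge\int_{\mathcal O}w\Big[\mathcal E+\frac{l^2\sin^2\theta}{x^2}\Big]-o(1).
\end{equation}

We use the vortex-ball theorem in the following form. It is Theorem~4.1 of Ref.~\cite{SS} with exponent $\alpha=1/2$ and core parameter $\sqrt2\varepsilon$. The magnetic term there is absorbed into $C$, since $\nabla\times\mathbf A$ is bounded in $L^2$ and $L^\infty$.

\begin{lemma}[Jerrard, Sandier, Serfaty]\label{balls}
Let $\mathcal O$ be open, $\int_{\mathcal O}\mathcal E\le C\ln(1/\varepsilon)$, and $\varepsilon^{1/8}\le t\le1/2$. Let $\mathcal O'$ be the set of points of $\mathcal O$ farther than $\sqrt2\varepsilon$ from its boundary. For small $\varepsilon$ there are finitely many disjoint closed disks, with radii summing to $t$, outside which $\big||u|-1\big|\le2\varepsilon^{1/8}$ in $\mathcal O'$. Let $d_i$ be the winding number of $u$ around the $i$th disk if that disk lies in $\mathcal O'$, and $0$ otherwise. Then $D=\sum|d_i|\le C$, and the integral of $\mathcal E$ over the part of $\mathcal O$ covered by the disks is at least $2\pi D\ln(t/\varepsilon)-C$.
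\end{lemma}

Call a circle in $\mathcal O'$ \emph{good} if it avoids the disks. About any center, the disks exclude a set of radii of measure at most $2t$. On a good centered circle, let $m(x)-l$ be the winding number of $u$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{circle}
\oint\mathcal E\ge(1-4\varepsilon^{1/8})\frac{2\pi}x\big[m(x)-l\cos\theta\big]^2.
\end{equation}

Put $T_0=1/(bL^2)$. Apply Lemma~\ref{balls} with $t=1/2$ in $B_{T'}$, where $T'=T_0$ or $2T_0$. There $w=1+O(L^{-2})$. Let $m$ be the smallest value of $|m(x)|$ on good circles with $x\ge1$, so that $D\ge l-m$. Adding the contributions of the disks and of the good circles in Eq.~(\ref{red}), we get
\begin{equation}\label{count}
\frac{F(B_{T'})}{2\pi}\ge D\ln\frac1\varepsilon+(l^2+m^2)\ln T'+\int_{{\rm good},\,x\ge1}\big[m(x)^2-m^2\big]\frac{dx}x-C.
\end{equation}

For $T'=T_0$ this shows $F(B_{T_0})\ge\min_kF_k-C\ln L$. By Eq.~(\ref{upper}), the annulus $T_0<x<R_1/b$ then carries $\int\mathcal E=O(\ln L)$. Lemma~\ref{balls} in that annulus must have $D=0$, so $m(x)$ takes a single value $m_\infty$ on its good circles.

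Now take $T'=2T_0$. Some circles in $T_0<x<2T_0$ are good for both families of disks, so $|m_\infty|\ge m$. Adding the region $2T_0<x<R_1/b$, we see that Eq.~(\ref{count}) holds with $F$ on the left and $\ln(1/b)$ in place of $\ln T'$. Compare this with Eq.~(\ref{upper}). If $m>l$, the lower bound exceeds $F_0$ by $cL$. If $m\le l$ and $D>l-m$, it exceeds $F_{l-m}$ by $cL$. Hence
\[
0\le m\le l,\qquad D=k:=l-m.
\]
Some good circle encloses a total winding of at most $-k$. So all nonzero $d_i$ are negative, and $m(x)$ decreases monotonically to $m$. The integral in Eq.~(\ref{count}) is bounded, so $m(x)=m=m_\infty$ on all good circles beyond a fixed radius $C_0$.

Fix $T>C_0+10$. Equations~(\ref{wint}), (\ref{red}), and~(\ref{circle}), with $R_1\to R$ taken last, give the first of the bounds
\begin{align}
F(x>T)&\ge2\pi(l^2+m^2)\ln\frac{R_e}{bT}-\frac CT-o(1),\label{outer}\\
F(B_T)&\le2\pi k\ln\frac1\varepsilon+C_T.\label{inner}
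\end{align}
The second follows by subtraction from Eq.~(\ref{upper}).

We can now identify the phase. On a fixed closed annulus within $0<r<R$, in the original units, $\int|v|^2\le CL/\Omega$ and $\int|\nabla v|^2\le CL$. Also $\max_\phi|v|^2\le C\oint(|v|^2+|v||\nabla v|)$. So $v\to0$ and $|u|\to1$ uniformly on all circles outside a set of radii of vanishing measure. Since $\theta\to\pi/2$, on these circles $Z=u\,(1,e^{2il\phi})^T/\sqrt2+o(1)$. The ground states are thus in phase $m$. It remains to determine $m$.

\subsection{Sharp lower bound}\label{secE}

\emph{Vortex positions.} We adapt the compactness argument of Refs.~\cite{CJ,LX}. Apply Lemma~\ref{balls} in $B_T$ with $t=\varepsilon^{1/8}$. Along a subsequence, the boundedly many disks with $d_i\ne0$ converge to points. Let $a_j$ be the limit points in $B_T$ whose total winding $q_j$ is nonzero. Those inside a suitable good circle with $C_0<x<T$ have $\sum q_j=-k$.

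For small fixed $\sigma<\sigma_0$, Lemma~\ref{balls} in $B_\sigma(a_j)$ with $t=\sigma/16$ has $D\ge|q_j|$. It gives $F(B_\sigma(a_j))\ge2\pi|q_j|\ln(\sigma/\varepsilon)-C$. The good circles about $a_j$ with radii between $\sigma$ and $\sigma_0$ carry at least $2\pi q_j^2\ln(\sigma_0/\sigma)-C$. Compare with Eq.~(\ref{inner}), first as $\varepsilon\to0$ and then as $\sigma\to0$. This gives $\sum|q_j|=k=\sum q_j^2$. So there are exactly $k$ distinct points, each with $q_j=-1$, and
\begin{equation}\label{punct}
\Big|F\big(B_T\setminus\cup_jB_\sigma(a_j)\big)-2\pi k\ln\frac1\sigma\Big|\le C_T+o(1).
\end{equation}
The $a_j$ are the points at which the energy diverges, so they do not depend on $T$. Away from them, $Z$ converges weakly in $H^1_{\rm loc}$ to $e^{i\vartheta}u_a\chi_-$, with $\vartheta$ real and single valued.

\emph{Outside the cores.} By weak lower semicontinuity, the energy in $B_T\setminus\cup_jB_\sigma(a_j)$ is asymptotically at least $\int(|\nabla^\perp\Phi+\nabla\vartheta|^2+|\mathbf Q|^2)$. Near each boundary circle, $\Phi$ is radial about that circle's center up to a small smooth term. A cutoff therefore gives a function $\tilde\Phi$ that is constant on each boundary circle and has $\|\nabla(\Phi-\tilde\Phi)\|_2\le C(\sigma+1/T)$. Since $\int\nabla^\perp\tilde\Phi\cdot\nabla\vartheta=0$,
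\begin{equation}\label{middle}
\int|\nabla^\perp\Phi+\nabla\vartheta|^2\ge\int|\nabla\Phi|^2+\frac12\int|\nabla\vartheta|^2-C(\sigma+1/T)^2.
\end{equation}

\emph{Inside the cores.} We first remove the connection terms. For each dyadic $t\in[\varepsilon^{1/8},1/2]$, Lemma~\ref{balls} in $B_T$ has $D\ge k$. By Eq.~(\ref{inner}), $\int|\nabla Z|^2\le C\ln(1/t)$ outside a set $V_t$ of area at most $\pi t^2$. We apply H\"older's inequality on the sets $V_{2t}\setminus V_t$ and on the last $V_t$, and sum over $t$. This bounds $\nabla Z$ in $L^{3/2}(B_T)$. Also $Z$ is bounded in $L^4(B_T)$. With $Y=(u,v)$, Eq.~(\ref{grad}) then gives
\[
\int_{B_\sigma(a_j)}\big||\nabla Z|^2-|\nabla Y|^2\big|\le C\int_{B_\sigma(a_j)}\big(|\nabla Z||Z|+|Z|^2\big)\le C\sigma^{1/6}.
\]
Up to this error and $o(1)$, the integrand of $F$ in $B_\sigma(a_j)$ is bounded below by
\[
\mathcal E_j=|\nabla Y|^2+\varepsilon^{-2}\big[(1-C\sigma)\Gamma(|a_j|)|v|^2+h(1-|Y|^2)^2\big].
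\]

By Eq.~(\ref{punct}), the annuli $\sigma^2<|z-a_j|<\sigma$ together carry at most $2\pi k\ln(1/\sigma)+C$. So there is a good radius $\sigma'\in(\sigma^2,\sigma)$, convergent along a subsequence, with
\[
\sigma'\sum_j\oint_{|z-a_j|=\sigma'}\mathcal E_j\le2\pi k+\frac C{\ln(1/\sigma)}.
\]
On the $j$th circle write $u=|u|e^{i(\varphi-\phi_j)}$, where $\phi_j$ is the polar angle about $a_j$. The winding alone accounts for $2\pi-o(1)$. Hence the derivatives of $\varphi$, $|u|$, and $v$, together with the potential terms, contribute only $o_\sigma(1)$, a quantity that vanishes as $\sigma\to0$.

Across $\sigma'<|z-a_j|<2\sigma'$ we interpolate $\varphi$ linearly to its mean, $v/|Y|$ to $0$, and $|Y|^2$ to $1$. This extends $Y$ from $B_{\sigma'}(a_j)$ to the boundary value $(e^{-i\phi_j},0)$, up to a constant phase, at the cost $2\pi\ln2+o_\sigma(1)$. Lemma~\ref{core} of Appendix~\ref{appcore} applies to the rescaled extension and yields
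\begin{equation}\label{corebound}
F(B_{\sigma'}(a_j))\ge2\pi\Big[\ln\frac{\sigma'\sqrt{\Gamma(|a_j|)}}\varepsilon+\gamma\Big]-o_\sigma(1)-o(1).
\end{equation}

\emph{Conclusion.} Add Eqs.~(\ref{outer}), (\ref{corebound}), and~(\ref{middle}) at radius $\sigma'$, and use Eq.~(\ref{flow}). Let $\sigma\to0$ and then $T\to\infty$. Since $U=2S+\frac12\ln\Gamma$,
\begin{equation}\label{sharp}
\liminf\,(F-F_k)\ge2\pi\big[W(a)-W_k\big]+\frac12\int|\nabla\vartheta|^2.
\end{equation}
By Eq.~(\ref{upper}) and Lemma~\ref{polygon}, the $a_j$ form the regular polygon, $\vartheta$ is constant, and $F=F_k+o(1)=\min_{k'}F_{k'}+o(1)$. This proves Eqs.~(\ref{Fk}) and~(\ref{wave}). Inserting $b$ and $\varepsilon$ into Eq.~(\ref{Fk}) gives
\begin{equation}
F_{l-m+1}-F_{l-m}=\frac{\pi(l+2m)}l\ln\frac\delta{\delta_m},\qquad m=1,\dots,l.
\end{equation}
In the range of $\delta$ in the theorem, $F_{l-m}$ is therefore the smallest value by a fixed margin. This proves (i) for detuned sequences.

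To count the atoms in a core, let $N_j$ be the integral of the $|v|^2$ term of Eq.~(\ref{F}) over a small fixed disk about $a_j$. Multiply that term by a constant $p>0$ in this disk, keeping $Z$ fixed. The argument for Eq.~(\ref{corebound}) then adds $\pi\ln p$ to the lower bound, so $(p-1)N_j\ge\pi\ln p-o(1)$. Letting $p\to1$ from both sides gives $N_j\to\pi$ for every small disk. Since $\Gamma(x_k)=1/c_k$ and $b^2\varepsilon^2=1/\delta$, this completes (iii).

\subsection{Near resonance}\label{secF}

Let $\xi=\Omega^{-1/(2l+2)}$ and $r_0=\min(\xi,\delta^{-1/2})=\xi\Omega^{-o(1)}$. The functional $F$, written in the original coordinates, is defined also at $\delta=0$. As a trial state take $Z=e^{-il\phi}\chi_-$ for $r>r_0$, where $|\nabla Z|^2=l^2/r^2+\theta'^2/4$. For $r<r_0$, interpolate linearly to $(0,1)^T$ at the origin and normalize to $|Z|=1$. This is possible because $\sin(\theta/2)\le1/\sqrt2$, and it costs $O(1)$ because $Gr_0^2\le C$ there. Thus ground states obey
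\begin{equation}\label{res}
F\le2\pi l^2\ln(1/\xi)+o(L).
\end{equation}

For $0<\nu<1/(2l+2)$, use $b_\nu=\xi\Omega^\nu$ as the unit of length and take $\varepsilon=C\Omega^{-(l+1)\nu}$. On $1<x<R_1/b_\nu$ both potential terms in $F$ have coefficients of at least $w/\varepsilon^2$, and the bounds on $\mathbf Q$ and $\cos\theta$ still hold. So Eqs.~(\ref{red}) and~(\ref{circle}) and Lemma~\ref{balls} apply on this annulus.

For $\nu'<\nu$, Eq.~(\ref{red}) shows that the region $b_{\nu'}<r<b_\nu$ carries at least $2\pi l^2(\nu-\nu')L-C$. Subtract this from Eq.~(\ref{res}) and let $\nu'\to0$. We obtain $F(r>b_\nu)\le2\pi l^2\ln(1/b_\nu)+o(L)$, and Eq.~(\ref{red}) leaves $\int\mathcal E=o(L)$ on $b_\nu<r<R_1$. Lemma~\ref{balls} now gives $D=0$, so $m(x)$ is constant on good circles. Equation~(\ref{circle}) forces this constant to be $0$. The argument after Eq.~(\ref{inner}) places the ground states in phase $0$. Since $\delta\ll\delta_1$ here, this completes (i).

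\subsection{Symmetry breaking}

Suppose that a ground state in phase $m<l$ is an eigenstate of $J_z$. Its components are then proportional to $e^{i(m\mp l)\phi}$ on every circle, so $|\nabla Z|^2\ge k^2|Z|^2/r^2$. Minimizing pointwise over $|Z|^2$, we find that the integrand of $F$ in the original units is at least $wk^2/r^2-C/(gr^4)$ for $r<R/2$.

In the detuned case, integration over $g^{-1/2}<r<b$ gives $2\pi k^2\ln(b\sqrt g)-C$. This contradicts Eq.~(\ref{inner}), because $1/\varepsilon=b\sqrt\delta$ and $g/\delta\to\infty$. Near resonance $k=l$, and integration over $g^{-1/2}<r<R/2$ gives $F\ge\pi l^2L-C$. This contradicts Eq.~(\ref{res}), whose right-hand side is $\pi l^2L/(l+1)+o(L)$. This proves (ii) and completes the proof of the theorem.

\section{Dependence on the harmonic trap and the OAM}\label{trap}

The interaction strength enters Eq.~(\ref{main}) only through $R_e$. The density healing length drops out, in contrast to the critical velocities of a rotating scalar BEC~\cite{IM}, because the cores are filled. If $(1+\kappa)\lambda=0$, the profile is parabolic and $R_e=e^{-1/2}(4g/\pi K)^{1/4}$. Then
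\begin{equation}
\delta_m\propto(g/K)^{\frac{l(2m-1)}{2(l+2m)}}\,\Omega^{\frac{2m}{l+2m}}.
\end{equation}
A tighter trap lowers every threshold and drives the system toward $|m|=l$, which is the trend found numerically in Ref.~\cite{Qu}.

The first vortex enters at $\delta_l=(e^{-\gamma}R_e^{2l-1}\Omega)^{2/3}$, with the same exponent $2/3$ for all $l$. For $l=1$, the coupling used in Ref.~\cite{Zhang}, this is the only boundary at $\delta>0$. For $l=2$, the case of Ref.~\cite{Qu}, Eq.~(\ref{Wk}) gives $x_2\approx0.867$ and $W_2\approx0.567$. The transitions $(-2,2)\to(-1,3)\to(0,4)$ then occur at
\begin{equation}
\delta_1\approx1.60\,e^{-\gamma}R_e\,\Omega^{1/2},\qquad \delta_2=e^{-2\gamma/3}R_e^2\,\Omega^{2/3}.
\end{equation}
For $l=3$ the three exponents are $2/5$, $4/7$, and $2/3$. As the detuning is lowered, the ground state acquires a single vortex, a pair, and then an equilateral triangle.

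\section{Conclusion}\label{conclusion}

We have determined the winding phases of a disk-shaped SOAM-coupled BEC at strong interaction and strong Raman coupling, for every integer $l$. The boundaries follow the power laws~(\ref{main}), all phases with $|m|<l$ break rotational symmetry, and the detuned ground states are the vortex polygons~(\ref{wave}).

These statements are asymptotic results of two-dimensional GP theory, and we have not estimated the rate of convergence. The limit requires a large Raman gap throughout the cloud, so in practice it favors beams that are wide compared with the condensate. The weak-coupling stripe phase and ring-shaped clouds lie outside its scope. The vortex arrangement near resonance, where the cores overlap, remains open, as does the fine structure within a relative distance $o(1)$ of each boundary. The exponents and the polygon radius $x_k(\delta/2\Omega)^{1/2l}$ do not involve $\gamma$ and could be tested by spin-resolved imaging.

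\appendix

\section{Scalar density profile}\label{appTF}

The function $\eta$ is radial and solves $-g^{-1}\nabla^2\eta=(P-\eta^2)\eta$, where
\[
P=\mu_g-\tfrac12K_0r^2+(\kappa\Omega f+G/2)/g.
\]
A fixed trial function shows that $\mu_g$ is bounded, and the maximum principle then bounds $\eta$. The last term of $P$ is uniformly Lipschitz and tends uniformly to $(1+\kappa)\lambda f$.

Consider a disk of radius $t=g^{-1/4}$ about a point $\mathbf r_1$ in a bounded set. Its first Dirichlet eigenfunction, scaled to have maximum $[P(\mathbf r_1)-Ct]_+^{1/2}$, is a subsolution. The function
\[
[P(\mathbf r_1)+Ct]_+^{1/2}+\frac{3g^{-1/2}t}{t^2-|\mathbf r-\mathbf r_1|^2}
\]
is a supersolution. The comparison principle applies because $P-\eta^2$ decreases with $\eta$. It gives $|\eta^2-P_+|\le Cg^{-1/4}$ on bounded sets.

Multiplying the equation by $\eta$ and integrating gives $\int(\eta^2-P)\eta^2\le0$. The integrand tends to zero uniformly on any fixed disk, and outside a large disk it is at least $c(1+r^2)\eta^2$. So the exterior integral of $(1+r^2)\eta^2$ tends to zero. The normalization then forces $\mu_g\to\mu$, and the statements of Sec.~\ref{secA} follow.

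\section{Core energy}\label{appcore}

We use the standard bound~\cite{BBH}: if $u=e^{-i\phi}$ on $\partial B_\Lambda$, then for fixed $c>0$
\begin{equation}\label{GL}
\int_{B_\Lambda}\big[|\nabla u|^2+c(1-|u|)^2\big]\ge2\pi\ln\Lambda-C.
\end{equation}
(Truncation to $|u|\le1$ reduces it to the usual quartic potential.) Equation~(\ref{GL}) bounds $I(\Lambda)-2\pi\ln\Lambda$ from below. Extension by $(e^{-i\phi},0)$ shows that this quantity does not increase with $\Lambda$. So the limit~(\ref{gamma}) exists, and $I(\Lambda)\ge2\pi(\ln\Lambda+\gamma)$. The next lemma shows that a small compressibility does not lower the core energy.

\begin{lemma}\label{core}
Let $\Lambda\to\infty$ and $h\ge(\ln\Lambda)^8$. If $Y=(u,v)$ equals $(e^{-i\phi},0)$ on $\partial B_\Lambda$, then
\[
\int_{B_\Lambda}\big[|\nabla Y|^2+|v|^2+h(1-|Y|^2)^2\big]\ge2\pi(\ln\Lambda+\gamma)-o(1).
\]
\end{lemma}

\begin{proof}
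We may assume that the left-hand side is at most $2\pi\ln\Lambda+C$. We will smooth $Y$ on a suitable scale and then normalize it.

Extend $Y$ by $(e^{-i\phi},0)$. Write $Y=Y_0+X$, where $Y_0$ is $(e^{-i\phi},0)$ times a smooth cutoff that rises from $0$ at $x=\Lambda/2$ to $1$ at $x=\Lambda$. Let $j_s$ be a smooth radial mollifier of radius $s\le1$, and put $Y_s=(u_s,v_s)=Y_0+j_s*X$. Then $Y_s=(e^{-i\phi},0)$ on $\partial B_{\Lambda+1}$ and $\|v_s\|_2\le\|v\|_2$. The measure $d\Sigma=|p|^2|\hat X(p)|^2d^2p$ has total mass $\|\nabla X\|_2^2\le C\ln\Lambda$. Since $\|\nabla^2Y_0\|_2\le C/\Lambda$,
\begin{equation}\label{gain}
\int_{B_{\Lambda+1}}\big(|\nabla Y|^2-|\nabla Y_s|^2\big)=\int\big[1-\hat j(sp)^2\big]d\Sigma+o(1).
\end{equation}

First take $s=s_0=1/\ln\Lambda$, for which $\|Y_s-Y\|_2\to0$. By Eq.~(\ref{pot}), the potential terms of $Y$ are at least $\frac18\int(1-|u_s|)^2-o(1)$. Applying Eq.~(\ref{GL}) to $u_s$ shows that Eq.~(\ref{gain}) is bounded. Hence the mass of $\Sigma$ on $|p|\ge1/s_0$ is bounded.

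Next define $\omega(s)^2=\int\min\{s|p|,(s|p|)^{-1}\}\,d\Sigma$. Splitting the integral at $|p|=1/s_0$ gives $\int_{s_0^3}^{s_0^2}\omega^2\,ds/s\le C$. This range has logarithmic length $\ln\ln\Lambda$, so we can choose $s\in[s_0^3,s_0^2]$ with $\omega(s)\to0$. Plancherel's theorem, the Cauchy-Schwarz inequality, and the embedding $\dot H^{1/2}\subset L^4$ give, respectively,
\[
\|Y_s-Y\|_2\le Cs\omega,\qquad \|\nabla j_s*X\|_\infty\le C\omega/s,\qquad \|\nabla j_s*X\|_4^2\le C\omega^2/s.
\]
Therefore $\|1-|Y_s|\|_2\le Cs\omega+C(\ln\Lambda/h)^{1/2}=o(s)$. Together with $|\nabla Y_s|\le C/s$, this implies that $|Y_s|\to1$ uniformly.

The map $Y_s/|Y_s|$ is thus admissible for $I(\Lambda+1)$. Normalization raises $\int(|\nabla Y_s|^2+|v_s|^2)$ by at most
\[
C\|1-|Y_s|\|_2\big(\|\nabla Y_s\|_4^2+\|v_s\|_2\big)\le o(s)\big(1/s+\sqrt{\ln\Lambda}\big)=o(1).
\]
By Eq.~(\ref{gain}), $\int_{B_\Lambda}(|\nabla Y|^2+|v|^2)\ge I(\Lambda+1)-o(1)$, which proves the lemma.
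\end{proof}

\end{document}
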